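\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\L}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\operatorname{Ker}(\Lambda,\omega)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\title[Equivalence of solutions without translation invariance]{Equivalence of solutions to fractional $p$-Laplace type equations without translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

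\begin{document}

\begin{abstract}
We compare weak, potential-theoretic and viscosity supersolutions of equations of fractional $p$-Laplace type whose kernels are not translation invariant. Let $\omega(r)$ bound the failure of translation invariance at scale $r$. The three notions agree for bounded functions if $\omega$ is square Dini, when $sp<p-1$, and if $\omega(r)r^{p-1-sp}$ satisfies the Dini integrability condition, when $sp\ge p-1$. For every $\omega$ violating these conditions we give a counterexample. In particular, an equation with a uniformly continuous coefficient can have a H\"older continuous viscosity solution of locally finite energy that is not a weak solution.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:main}
\L u(x):={\rm P.V.}\int_{\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))K(x,y)\,dy=0,
\end{equation}
where $0<s<1<p<\infty$ and $K$ is symmetric and comparable to $|x-y|^{-n-sp}$. A supersolution of \eqref{eq:main} can be understood in three ways:
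\begin{enumerate}
\item as a \emph{weak} supersolution, by integrating against test functions (Definition~\ref{def:weak});
\item as an $(s,p)$-\emph{superharmonic} function, by comparing with weak solutions (Definition~\ref{def:sh});
\item as a \emph{viscosity} supersolution, by evaluating $\L$ on functions touching from below (Definition~\ref{def:visc}).
\end{enumerate}
Korvenp\"a\"a, Kuusi and Lindgren \cite{KKL} proved that (2) and (3) coincide if $K$ is translation invariant and continuous off the diagonal. They regarded translation invariance as essentially unavoidable. We determine how far it can be relaxed.

Write $K(x,x+z)=a(x,z)|z|^{-n-sp}$ and suppose that
\begin{equation}\label{eq:osc}
|a(x+h,z)-a(x,z)|\le\omega(|h|+|z|)
\end{equation}
for a nondecreasing function $\omega\colon(0,\infty)\to[0,\infty)$. This holds if $\omega$ is a modulus of continuity of $a$ in $x$. It also holds if $|a(x,z)-a_0(z)|\le\frac12\omega(|z|)$ for some measurable $a_0$, however rapidly $a$ oscillates in $x$. The resulting class $\K$ is defined in Section~\ref{s:defs}. The decisive condition is
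\begin{equation}\label{D}\tag{D}
\begin{cases}
\displaystyle\int_0^1\omega(r)^2\,\frac{dr}r<\infty&\text{if }sp<p-1,\\[2ex]
\displaystyle\int_0^1\frac{\omega(r)}{r^{sp-p+1}}\,\frac{dr}r<\infty&\text{if }sp\ge p-1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $K\in\K$ and assume \eqref{D}. Then the $(s,p)$-superharmonic functions in $\Omega$ are exactly the $(s,p)$-viscosity supersolutions in $\Omega$.
\end{theorem}

Under a boundedness or energy assumption, weak supersolutions can be included.

\begin{theorem}\label{thm:three}
Let $K\in\K$ and assume \eqref{D}. For a function $u$ that is locally bounded above in $\Omega$ or lies in $W^{s,p}_{\rm loc}(\Omega)$, the following are equivalent:
\begin{enumerate}
\item $u$ is a weak supersolution and $u(x)=\essliminf_{y\to x}u(y)$ for all $x\in\Omega$;
\item $u$ is $(s,p)$-superharmonic in $\Omega$;
\item $u$ is an $(s,p)$-viscosity supersolution in $\Omega$.
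\end{enumerate}
\end{theorem}

Condition \eqref{D} cannot be weakened, whatever $n$, $s$ and $p$ are.

\begin{theorem}\label{thm:sharp}
Let $\Lambda>1$ and let $\omega$ violate \eqref{D}. Then there are a kernel $K\in\K$, continuous off the diagonal, and a ball $\Omega$ for which the conclusions of Theorems~\ref{thm:main} and~\ref{thm:three} are false. More precisely:
\begin{itemize}
\item[(i)] If $sp<p-1$, the coefficient $a$ can be taken uniformly continuous, and there is a bounded function $u\in C^{sp/(p-1)}(\R^n)\subset W^{s,p}_{\rm loc}(\R^n)$ that is a viscosity solution in $\Omega$ but not a weak supersolution. The Dirichlet problem in $\Omega$ with exterior data $u$ has two distinct continuous viscosity solutions.
\item[(ii)] If $sp\ge p-1$, there is a bounded $(s,p)$-superharmonic function $u$, affine in $\Omega$, for which the principal value $\L u$ does not exist at the center of $\Omega$.
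\end{itemize}
\end{theorem}

Thus the equivalence holds throughout $\K$ if and only if \eqref{D} holds. For $\omega(r)=|\log r|^{-\beta}$ near $0$, this means $\beta>\frac12$ when $sp<p-1$ and $\beta>1$ when $sp=p-1$. For $\omega(r)=r^\alpha$ it means $\alpha>\max\{0,sp-p+1\}$. When $sp\ge p-1$, condition \eqref{D} is just what is needed to define $\L$ on smooth functions. When $sp<p-1$, the operator is always defined on smooth functions, and the equivalence can still fail. Sharpness refers to \eqref{eq:osc}: we do not claim that $\omega$ is a modulus of continuity in $x$ of the coefficients in Theorem~\ref{thm:sharp}.

The proof of Theorem~\ref{thm:main} approximates a viscosity supersolution by solutions of truncated equations with an additional nonnegative term. This term absorbs the error that appears when the variables are doubled. A nonlocal Bochner identity then shows that, under \eqref{D}, the additional term is small in an integral norm. Theorem~\ref{thm:sharp}(i) rests on a stopped Takagi series for which the same term is large while the fractional $p$-Laplacian is uniformly small.

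\subsection{Some known results}

For the local $p$-Laplacian the equivalence goes back to Juutinen, Lindqvist and Manfredi \cite{JLM}; see also \cite{JJ}. The theorem of \cite{KKL} has been extended to nonhomogeneous equations \cite{BM}, double phase operators \cite{GLZ}, the parabolic equation \cite{JSU} and the Heisenberg group \cite{MT}. In each of these works the kernel is invariant under the relevant translations, and we know of no earlier proof for $p\neq2$ that viscosity supersolutions are weak supersolutions without this assumption. Linear translation invariant equations are treated in \cite{FR}, where an extension to sufficiently regular $x$-dependent kernels is suggested. Uniqueness of viscosity solutions for certain operators with H\"older dependence on $x$ is proved in \cite{MS}.

The square Dini condition appeared recently in the linear theory. Dong, Jung and Kim \cite{DJK} prove boundedness and $L_p$-estimates for nondivergence form operators whose coefficient is square Dini continuous in $x$, and they show that the condition is sharp for that problem. Ryu \cite{Ryu} treats Dini coefficients and gives a uniformly continuous kernel for which such estimates fail. Jiang and Xu \cite{JX} give a counterexample to integral ABP estimates for nonlocal operators. We do not use these results, but they are the closest precedents for our threshold. Nonuniqueness for second order equations with measurable coefficients is due to Nadirashvili \cite{Nad}.

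Proposition~\ref{prop:apriori} is, for $sp<p-1$, a nonlocal relative of the $L^2$ estimate of Cianchi and Maz'ya \cite{CM}. Calder\'on--Zygmund estimates for \eqref{eq:main} of a different kind are in \cite{DN}. Section~\ref{s:aux} and the proof of Proposition~\ref{prop:easy} adapt arguments of \cite{KKL}.

\smallskip
Section~\ref{s:defs} fixes the definitions and Section~\ref{s:aux} collects elementary estimates. The a priori estimate is proved in Section~\ref{s:apriori} and the comparison argument is in Section~\ref{s:comp}. Theorems~\ref{thm:main} and~\ref{thm:three} are proved in Section~\ref{s:main}, and Theorem~\ref{thm:sharp} in Section~\ref{s:counter}.

\section{Definitions and notation}\label{s:defs}

\subsection*{General notation}
The set $\Omega\subset\R^n$ is open and bounded, $B_r=B_r(0)$, $t_\pm=\max\{\pm t,0\}$ and $p'=p/(p-1)$. We put
\begin{gather*}
g(t)=|t|^{p-2}t,\qquad \delta_zw(x)=w(x)-w(x+z),\qquad d\mu(z)=|z|^{-n-sp}\,dz,\\
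\sigma=\frac{sp}{p-1},\qquad \kappa=sp-p+1,\qquad \vartheta=\min\{1,p-1\},\qquad q=p'+1.
\end{gather*}
Thus $sp<p-1$ means $\sigma<1$, or $\kappa<0$. We always have $\kappa<1$ and $q>\max\{2,\sigma\}$. The tail space $L^{p-1}_{sp}(\R^n)$ consists of all measurable $f$ with $\int|f|^{p-1}(1+|x|)^{-n-sp}\,dx<\infty$.

\subsection*{Kernels}
A Borel kernel $K(x,x+z)=a(x,z)|z|^{-n-sp}$ belongs to $\K$ if the following hold for all $x,h$ and $z\ne0$.
\begin{itemize}
\item[(i)] Symmetry: $a(x,z)=a(x+z,-z)$.
\item[(ii)] Ellipticity: $\Lambda^{-1}\le a(x,z)\le\Lambda$.
\item[(iii)] Approximate translation invariance: \eqref{eq:osc}.
\item[(iv)] Continuity in the mean: $x\mapsto a(x,\cdot)$ is continuous into $L^1_{\rm loc}(\R^n)$.
\end{itemize}
Condition (iv) holds if $K$ is continuous off the diagonal, and also if $K$ is translation invariant and merely measurable. So already the case $\omega=0$ contains the class of \cite{KKL}. By (i) and (iii),
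\begin{equation}\label{eq:odd}
|a(x,z)-a(x,-z)|=|a(x,z)-a(x-z,z)|\le\omega(2|z|).
\end{equation}
We set
\[
\Theta(r)=\int_0^r\omega(t)\,t^{-\kappa-1}\,dt .
\]
This is finite if $\sigma<1$, and for $\sigma\ge1$ its finiteness is \eqref{D}.

\subsection*{Notions of solutions}
These are taken from \cite{KKL}.

\begin{definition}\label{def:weak}
A \emph{weak supersolution} in $\Omega$ is a function $u\in W^{s,p}_{\rm loc}(\Omega)\cap L^{p-1}_{sp}(\R^n)$ such that
\[
\iint g(\delta_zu(x))\,\delta_z\phi(x)\,a(x,z)\,d\mu(z)\,dx\ge0
\quad\text{whenever }0\le\phi\in C_0^\infty(\Omega).
\]
\end{definition}

For the next two definitions, let $u\colon\R^n\to[-\infty,\infty]$ be less than $+\infty$ almost everywhere, lower semicontinuous and greater than $-\infty$ in $\Omega$, with $u_-\in L^{p-1}_{sp}(\R^n)$.

\begin{definition}\label{def:sh}
Such a function is $(s,p)$-\emph{superharmonic} in $\Omega$ if $u\ge v$ in $D$ whenever $D\Subset\Omega$ is open, $v\in C(\overline D)$ is a weak solution in $D$, and $u\ge v$ on $\partial D$ and almost everywhere outside $D$.
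\end{definition}

A function $\phi$ of class $C^2$ near $x_0$ is \emph{admissible} at $x_0$ in either of two cases:
\begin{itemize}
\item[(a)] $p>\frac2{2-s}$ or $\nabla\phi(x_0)\ne0$;
\item[(b)] $p\le\frac2{2-s}$, $\nabla\phi(x_0)=0$, and for some $\beta>\sigma$ and $C>0$ we have
$|\nabla\phi(x)|\ge C^{-1}|x-x_0|^{\beta-1}$ and $|D^2\phi(x)|\le C|x-x_0|^{\beta-2}$ near $x_0$.
\end{itemize}
In case (b), $p<2\le\sigma$. Nonzero multiples of $|\cdot-y|^q$, plus constants, are admissible at every point.

\begin{definition}\label{def:visc}
Such a function $u$ is an $(s,p)$-\emph{viscosity supersolution} in $\Omega$ if the following holds. Let $\overline{B_r(x_0)}\subset\Omega$, and let $\phi\in C^2(\overline{B_r(x_0)})$ be admissible at $x_0$, with $\phi(x_0)=u(x_0)$ and $\phi\le u$ in $B_r(x_0)$. Let $\phi_r$ equal $\phi$ in $B_r(x_0)$ and $u$ elsewhere. Then $\L\phi_r(x_0)$ exists and is nonnegative.
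\end{definition}

Condition (b) is the local form of the condition $\phi\in C^2_\beta$ of \cite{KKL}. Since decreasing $r$ can only decrease $\L\phi_r(x_0)$, only small balls matter, and the definition agrees with the one there. Subsolutions and subharmonic functions are defined by passing to $-u$. A solution is both a subsolution and a supersolution.

\subsection*{Results from nonlinear potential theory}
The following facts require only that $K$ be measurable, symmetric and elliptic. Parts (a)--(d) are from \cite[Theorems 1, 12 and 16]{KKP}, see also \cite[Section 2]{KKL}, and (e) is from \cite{KKPobs}.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(a)] Let $u$ be $(s,p)$-superharmonic and $v$ be $(s,p)$-subharmonic in $\Omega$, with $u\ge v$ almost everywhere outside $\Omega$. Suppose that $\liminf u\ge\limsup v$ at each point of $\partial\Omega$, the limits being taken from within $\Omega$ and not being both $+\infty$ or both $-\infty$. Then $u\ge v$ in $\Omega$.
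\item[(b)] An $(s,p)$-superharmonic function satisfies $u(x)=\essliminf_{y\to x}u(y)$ in $\Omega$. If it is locally bounded or lies in $W^{s,p}_{\rm loc}(\Omega)$, it is a weak supersolution.
\item[(c)] A weak supersolution with $u(x)=\essliminf_{y\to x}u(y)$ for all $x\in\Omega$ is $(s,p)$-superharmonic.
\item[(d)] In Definition~\ref{def:sh} it is enough to consider $v$ bounded above in $\R^n$.
\item[(e)] If $\Omega$ is a ball and $f\in C(\R^n)\cap L^\infty(\R^n)\cap W^{s,p}_{\rm loc}(\R^n)$, there is a weak solution in $\Omega$ that is continuous in $\R^n$ and equals $f$ outside $\Omega$.
\end{itemize}
\end{theorem}

\section{Auxiliary tools}\label{s:aux}

In this section $K\in\K$ and $\Theta(1)<\infty$.

\subsection{Algebraic inequalities}
For real $\alpha,\alpha'$, the quantity $|g(\alpha)-g(\alpha')|$ is comparable to $(|\alpha|+|\alpha'|)^{p-2}|\alpha-\alpha'|$; see \cite[Lemmas 3.2--3.4]{KKL}. In particular,
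\begin{equation}\label{eq:holder}
\big||\alpha|^{p-1}-|\alpha'|^{p-1}\big|\le|g(\alpha)-g(\alpha')|\le c\,|\alpha-\alpha'|^\vartheta(|\alpha|+|\alpha'|)^{p-1-\vartheta}.
\end{equation}
Moreover, with $V(t)=|t|^{(p-2)/2}t$, the product
\[
I(\alpha,\alpha'):=(g(\alpha)-g(\alpha'))(\alpha-\alpha')
\]
is comparable to $|V(\alpha)-V(\alpha')|^2$.

\begin{lemma}\label{lem:alg}
Let $\theta\in(0,1)$, $0\le e\le\Lambda$ and $\alpha-\alpha'=\gamma-\gamma'$. Put $m=2p-2$ and $S=|\alpha|+|\alpha'|+|\gamma|+|\gamma'|$. Then
\begin{align}
\tfrac12(|\alpha|^p+|\alpha'|^p)-\big|\tfrac12(\alpha+\alpha')\big|^p&\le c\,I(\alpha,\alpha'),\label{eq:a1}\\
e\,|\alpha'|^{p-1}|\alpha-\alpha'|&\le\theta I(\alpha,\alpha')+c_\theta\,e^2|\alpha'|^p,\label{eq:a2}\\
|\alpha-\alpha'|^m&\le\theta S^m+c_\theta\,(g(\alpha)-g(\alpha'))(g(\gamma)-g(\gamma')).\label{eq:a3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:a1}, bound $|t|^p$ at the midpoint from below by its tangent lines at $\alpha$ and $\alpha'$. Inequality \eqref{eq:a2} is clear if $\theta|g(\alpha)-g(\alpha')|\ge e|\alpha'|^{p-1}$. Otherwise $|g(\alpha/\alpha')-1|<e/\theta\le\Lambda/\theta$, which gives $|\alpha-\alpha'|\le c_\theta e|\alpha'|$. In \eqref{eq:a3} the two factors have the same sign. If $|\alpha-\alpha'|^m>\theta S^m$, each of them is comparable to $|\alpha-\alpha'|^{p-1}$ in absolute value.
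\end{proof}

\subsection{Principal values}

\begin{lemma}\label{lem:pv}
Let $\xi\in\R^n$ and $0<\eps<r$. Then
\begin{equation}\label{eq:lin}
\bigg|\int_{\eps<|z|<r}g(\xi\cdot z)\,a(x,z)\,d\mu\bigg|\le c\,|\xi|^{p-1}\Theta(2r).
\end{equation}
If $|v(z)-\xi\cdot z|\le N(|z|)|z|^2$ in $B_r$, then
\begin{equation}\label{eq:rem}
\int_{B_r}|g(v(z))-g(\xi\cdot z)|\,d\mu\le c\int_0^r(|\xi|+tN(t))^{p-2}N(t)\,t^{p-sp-1}\,dt.
\end{equation}
Here $c=c(n,s,p)$.
\end{lemma}

\begin{proof}
The integral in \eqref{eq:lin} equals $\frac12\int g(\xi\cdot z)(a(x,z)-a(x,-z))\,d\mu$, so \eqref{eq:odd} applies. Since $b\mapsto(b_0+b)^{p-2}b$ is increasing for $b_0\ge0$, the integrand in \eqref{eq:rem} is at most $c(|\xi\cdot z|+N|z|^2)^{p-2}N|z|^2$. Now use polar coordinates and the bound $\int_{S^{n-1}}(|\xi\cdot e|+b)^{p-2}\,de\le c(|\xi|+b)^{p-2}$, valid because $p-2>-1$.
\end{proof}

Apply this to $\phi=|\cdot-y|^q$ at a point $x$ with $d=|x-y|\le1$, taking $N(t)=c(d+t)^{q-2}$. Then $(|\nabla\phi(x)|+tN)^{p-2}N\le c(d+t)^{p-1}$, and therefore
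\begin{equation}\label{eq:power}
\bigg|\int_{\eps<|z|<r}g(\delta_z\phi(x))\,a(x,z)\,d\mu\bigg|\le c\big(r^{p-sp}+\Theta(2r)\big),\qquad0<\eps<r\le1.
\end{equation}

\subsection{Continuity properties}

\begin{lemma}\label{lem:trunc}
Let $0<\eps<R\le\infty$, $x_k\to x$ and $t_k\to t$. Let $f_k\to f$ pointwise, with $|f_k|\le f_*\in L^{p-1}_{sp}(\R^n)$. Then
\[
\int_{\eps<|z|<R}g(t_k-f_k(x_k+z))\,a(x_k,z)\,d\mu\to\int_{\eps<|z|<R}g(t-f(x+z))\,a(x,z)\,d\mu.
\]
The same holds with $|\cdot|^{p-1}$ in place of $g$ and a bounded measurable function of $z$ in place of $a$.
\end{lemma}

\begin{proof}
Substitute $y=x_k+z$. By (iv) and the continuity of translations in $L^1_{\rm loc}$, the integrands converge locally in measure. They are dominated by $C(1+f_*(y)^{p-1})(1+|y|)^{-n-sp}$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $v\in L^{p-1}_{sp}(\R^n)$ be admissible at $x_0$, let $\rho$ be small, and let $\zeta\in C_0^\infty(\R^n)$ be constant near $x_0$. There is $\theta_0>0$ such that the principal value $\L(v+\theta\zeta)(x)$ converges uniformly on $\overline{B_\rho(x_0)}\times[0,\theta_0]$ and is continuous in $(x,\theta)$ there. The smallness of $\rho$ depends only on $v$.
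\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:pv} and~\ref{lem:trunc}, it suffices to bound the integrand on the right of \eqref{eq:rem} by $Ct^{\gamma-1}$, with $\gamma>0$, uniformly in $(x,\theta)$ and small $t$. Here $\xi=-\nabla(v+\theta\zeta)(x)$, and $N(t)$ bounds the Hessian of $v+\theta\zeta$ in $B_t(x)$.

With $N$ constant we may take $\gamma=p-sp$ if $p\ge2$, or if $|\xi|$ is bounded below. We may take $\gamma=2p-2-sp$ if $\frac2{2-s}<p<2$. For small $\rho$ and $\theta_0$ this covers case (a). It also covers case (b) outside any fixed neighborhood of $x_0$. In case (b) near $x_0$, where $\zeta$ is constant, put $d=|x-x_0|$ and $N(t)=C(d+t)^{\beta-2}$. The integrand is then at most
\[
C(d+t)^{\beta(p-1)-p}\,t^{p-sp-1}\le C\big(t^{\beta(p-1)-sp-1}+t^{p-sp-1}\big),
\]
and $\beta(p-1)>sp$.
\end{proof}

\section{An a priori estimate}\label{s:apriori}

In this section $K\in\K$, condition \eqref{D} holds, and $a$ is $10\mathbb Z^n$-periodic in $x$. We write $\T=\R^n/10\mathbb Z^n$ and $\|f\|_m^m=\int_\T|f|^m\,dx$. For $0<\eps<R$ let
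\[
\A=\{\eps<|z|<R\},\qquad \L_\eps w(x)=\int_\A g(\delta_zw(x))\,a(x,z)\,d\mu(z).
\]
Put $\bar p=2$ if $\sigma<1$, and $\bar p=p'$ if $\sigma\ge1$.

\begin{proposition}\label{prop:apriori}
There is $R\in(0,1)$ with the following property. Given $C_0\ge1$ and $\eta>0$, for all sufficiently small $\rho$ we have
\[
\bigg\|\int_{\eps<|z|<\rho}\omega(C_0|z|)\,|\delta_zw|^{p-1}\,d\mu\bigg\|_{\bar p}\le\eta\big(\|\L_\eps w\|_{\bar p}+\|w\|_\infty^{p-1}\big)
\]
for all $\eps\in(0,\rho)$ and all bounded measurable $w$ on $\T$.
\end{proposition}

\begin{proof}
Let $\eps<R/16$. Constants $c$ depend on $n,s,p,\Lambda$, and $C_R$ depends also on $R$. All integrals below converge absolutely because $\eps>0$.

\emph{Step 1: reduction.} If $\sigma<1$, put $m=2p-2$, so that $\sigma m=2sp$, and
\[
X=\int_\A\frac{\|\delta_zw\|_m^m}{|z|^{n+2sp}}\,dz,\qquad[w]=X^{1/2},\qquad\tau(r)=\Big(\int_0^r\omega(t)^2\,\frac{dt}t\Big)^{1/2}.
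\]
If $\sigma\ge1$, put
\[
D=\sup_{z\in\A}\frac{\|\delta_zw\|_p}{|z|},\qquad[w]=D^{p-1},\qquad\tau=\Theta.
\]
By \eqref{D}, both $\tau(r)$ and $\omega(r)$ tend to $0$ with $r$. The Cauchy--Schwarz inequality in the first case, and Minkowski's inequality in the second, give
\begin{equation}\label{eq:P}
\bigg\|\int_{\eps<|z|<\rho}\omega(C_0|z|)|\delta_zw|^{p-1}\,d\mu\bigg\|_{\bar p}\le c(C_0)\,\tau(C_0\rho)\,[w],\qquad\rho\le R.
\end{equation}

Fix a standard mollifier $\varrho$ supported in $B_1$ and set
\[
\tilde a(x,z)=\int a(x+|z|y,z)\varrho(y)\,dy.
\]
This coefficient is periodic and satisfies (i)--(iii). Moreover $|\tilde a-a|\le\omega(2|z|)$ and $|\nabla_x\tilde a|\le c\,\omega(2|z|)/|z|$. Define $\tilde\L$ like $\L_\eps$, with $\tilde a$ in place of $a$. We will show that, for small $R$,
\begin{equation}\label{eq:goal}
[w]\le c\,\|\tilde\L w\|_{\bar p}+C_R\|w\|_\infty^{p-1}.
\end{equation}
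By \eqref{eq:P}, $\|\tilde\L w-\L_\eps w\|_{\bar p}\le c\,\tau(2R)[w]$. Hence, for small $R$, inequality \eqref{eq:goal} also holds with $\L_\eps$ in place of $\tilde\L$. A second use of \eqref{eq:P} then proves the proposition.

\emph{Step 2: a Bochner identity.} Let $G=g$ and $\nu=\mu$ if $\sigma<1$. Let $G(t)=t$ and $d\nu=|h|^{-n-1}dh$ if $\sigma\ge1$. Put $\M w=\int_\A G(\delta_hw)\,d\nu(h)$. Symmetrizing first in $z$ and then in $h$, and using that differences commute, we obtain
\begin{equation}\label{eq:bochner}
4\int_\T\tilde\L w\,\M w\,dx=\int_\A\int_\A\int_\T\delta_h\big[\tilde a(\cdot,z)\,g(\delta_zw)\big]\;\delta_z\big[G(\delta_hw)\big]\,dx\,d\nu(h)\,d\mu(z).
\end{equation}
Write
\[
\alpha=\delta_zw(x),\quad\alpha'=\delta_zw(x+h),\quad\gamma=\delta_hw(x),\quad\gamma'=\delta_hw(x+z).
\]
Then $\alpha-\alpha'=\gamma-\gamma'=\delta_h\delta_zw(x)$. Consequently the integrand of
\[
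\B=\iiint(g(\alpha)-g(\alpha'))(G(\gamma)-G(\gamma'))\,dx\,d\nu\,d\mu
\]
is nonnegative. The first factor in \eqref{eq:bochner} equals $\tilde a\,(g(\alpha)-g(\alpha'))+g(\alpha')\,\delta_h\tilde a$. Therefore
\begin{equation}\label{eq:BE}
\begin{gathered}
\Lambda^{-1}\B\le4\int_\T\tilde\L w\,\M w\,dx+\E,\\
\E=\iiint|\delta_h\tilde a|\,|\alpha'|^{p-1}|G(\gamma)-G(\gamma')|\,dx\,d\nu\,d\mu.
\end{gathered}
\end{equation}

We will repeatedly use the splitting
\begin{equation}\label{eq:split}
\delta_zf(x)=\delta_hf(x)+\delta_{z-h}f(x+h),
\end{equation}
averaged over $2|z|<|h|<3|z|$. For such $h$, both $|h|$ and $|z-h|$ lie in $(|z|,4|z|)$.

\emph{Step 3: the case $\sigma<1$.} Identity \eqref{eq:bochner} with $\tilde a\equiv1$ reads $4\|\M w\|_2^2=\B$. To estimate $\E$, note that $|\delta_h\tilde a|\le c\,\omega(2R)\min\{1,|h|/|z|\}$. Put
\[
Y_1=\frac{|\alpha|+|\alpha'|}{|z|^\sigma},\qquad Y_2=\frac{|\gamma|+|\gamma'|}{|h|^\sigma}.
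\]
We always have $|g(\gamma)-g(\gamma')|\le c|h|^{sp}Y_2^{p-1}$, and we use this when $|h|\le|z|$. When $|h|>|z|$, we use instead \eqref{eq:holder} and $|\gamma-\gamma'|\le|\alpha|+|\alpha'|$, which give
\[
|g(\gamma)-g(\gamma')|\le c\,|h|^{sp}(|z|/|h|)^{\sigma\vartheta}\,Y_1^\vartheta Y_2^{p-1-\vartheta}.
\]
By Young's inequality,
\begin{equation}\label{eq:E1}
\E\le c\,\omega(2R)\iiint\min\Big\{\frac{|h|}{|z|},\frac{|z|}{|h|}\Big\}^{\sigma\vartheta}(Y_1^m+Y_2^m)\,\frac{dx\,dh\,dz}{|h|^n|z|^n}\le c\,\omega(2R)X.
\end{equation}

Next we bound $X$ by $\B$, beginning with Marchaud's argument. Since $2\delta_zw=\delta_{2z}w+\delta_z\delta_zw$, for every $\theta>0$ we have
\[
2^m|\delta_zw|^m\le(1+\theta)|\delta_{2z}w|^m+c_\theta|\delta_z\delta_zw|^m.
\]
Choose $\theta$ with $(1+\theta)2^{\sigma m}<2^m$ and integrate over $\eps<|z|<R/4$. Then apply \eqref{eq:split} to $f=\delta_zw$. This yields
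\begin{align*}
X&\le c\int_{\eps<|z|<R/4}\frac{\|\delta_z\delta_zw\|_m^m}{|z|^{n+2sp}}\,dz+C_R\|w\|_\infty^m\\
&\le c\int_{\eps<|z|<R/4}\int_{|z|<|h|<4|z|}\|\alpha-\alpha'\|_m^m\,d\mu(h)\,d\mu(z)+C_R\|w\|_\infty^m.
\end{align*}
The integral of $\|S\|_m^m$ over the same region is at most $cX$. So \eqref{eq:a3}, with small $\theta$, gives $X\le c\B+C_R\|w\|_\infty^m$. On the other hand, \eqref{eq:BE} and \eqref{eq:E1} give $\B\le c\|\tilde\L w\|_2^2+c\,\omega(2R)X$. For small $R$ we obtain \eqref{eq:goal}.

\emph{Step 4: the case $\sigma\ge1$.} We first claim that $\|\M w\|_p\le cD$. Let $f$ be the convolution of $w$ with a mollifier of scale $\eps$ supported in $\{\eps<|h|<2\eps\}$. Then $\|w-f\|_p\le c\eps D$ and $\|\nabla f\|_p\le cD$. Since $\nu(\A)\le c/\eps$, we have $\|\M(w-f)\|_p\le cD$. Because $|h|^{-n-1}=-\operatorname{div}(h|h|^{-n-1})$, an integration by parts writes $\M f$ as
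\[
-\int_\A\frac{h\cdot\nabla f(x+h)}{|h|^{n+1}}\,dh
\]
plus constant multiples of the averages of $\delta_hf/|h|$ over the spheres $|h|=\eps$ and $|h|=R$. Truncated Riesz transforms are uniformly bounded in $L^p$ \cite[Chapter II]{Stein}. Hence $\|\M f\|_p\le c\|\nabla f\|_p$, and the claim follows.

We have $|\delta_h\tilde a|\le e(h,z):=\min\{\Lambda,c\,\omega(2|z|)|h|/|z|\}$, and $\int e(h,z)^2\,d\nu(h)\le c\,\omega(2|z|)/|z|$. So \eqref{eq:a2} gives
\[
\E\le\frac{\B}{2\Lambda}+c\int_\A\frac{\omega(2|z|)}{|z|}\|\delta_zw\|_p^p\,d\mu\le\frac{\B}{2\Lambda}+c\,\Theta(2R)D^p.
\]
Together with \eqref{eq:BE}, this shows that
\begin{equation}\label{eq:B2}
\B\le c\,\|\tilde\L w\|_{p'}D+c\,\Theta(2R)D^p.
\end{equation}

Let $E(z)=|z|^{-p}\|\delta_zw\|_p^p$ and $\eps<|z|<R/4$. We have $\delta_{2z}w(x)=\delta_zw(x)+\delta_zw(x+z)$. Hence \eqref{eq:a1}, followed by \eqref{eq:split} with $f=V(\delta_zw)$, gives
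\[
E(z)-E(2z)\le c\,|z|^{-p}\|\delta_zV(\delta_zw)\|_2^2\le c\,|z|^{1-p}\int_\A\|\delta_hV(\delta_zw)\|_2^2\,d\nu(h).
\]
Integrate this against $|z|^{-n}dz$ over $t<|z|<R/4$, where $\eps\le t\le R/8$. The left side telescopes. On the right, $|z|^{1-p-n}dz=|z|^\kappa d\mu\le d\mu$. Thus
\[
\int_{t<|z|<2t}E(z)\,\frac{dz}{|z|^n}\le c\B+C_R\|w\|_\infty^p.
\]
For $|z|\le R/16$, the splitting \eqref{eq:split} bounds $E(z)$ by $c$ times two such integrals. For larger $z$ we have $E(z)\le C_R\|w\|_\infty^p$. So $D^p\le c\B+C_R\|w\|_\infty^p$, and \eqref{eq:B2} gives \eqref{eq:goal} for small $R$.
\end{proof}

\section{Comparison with truncated equations}\label{s:comp}

Assume \eqref{D}. Let $u$ be an $(s,p)$-viscosity supersolution in $\Omega\supset\overline{B_4}$ that is bounded above in $\R^n$, with $0\le u\le M$ in $B_4$. In particular $u\in L^{p-1}_{sp}(\R^n)$.

We first make the data periodic. Take $\chi\in C_0^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ in $B_3$, and put
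\[
a^\sharp(x,z)=1+\sum_{k\in10\mathbb Z^n}\chi(x-k)\chi(x+z-k)\big(a(x-k,z)-1\big).
\]
This coefficient satisfies (i)--(iv) with $\omega(r)+Cr$ in place of $\omega$, and the new modulus still satisfies \eqref{D}. It equals $a$ for $x\in B_2$ and $|z|\le1$. Let $R$ be given by Proposition~\ref{prop:apriori} for $a^\sharp$. Using the original coefficient, define
\[
b(x,t)=\int_{|z|\ge R}g(t-u(x+z))\,a(x,z)\,d\mu .
\]
The function $b$ is continuous by Lemma~\ref{lem:trunc} and strictly increasing in $t$. It tends to $\pm\infty$ as $t\to\pm\infty$, locally uniformly in $x$. Using a cutoff to interpolate between $b(x,t)$ and $t$, we get a function $\hat b$ on $\T\times\R$ with the same properties that equals $b$ for $x\in B_2$. Fix $M_1\ge M$ such that $\hat b(\cdot,M_1)\ge0$ and $\hat b(\cdot,-M_1)\le-1$.

Let $U$ be the periodic function equal to $u$ in $B_3$ and to $0$ in the rest of $[-5,5]^n$. It is lower semicontinuous. For the remainder of this section, $a$, $\omega$, $\Theta$ and $\L_\eps$ refer to $a^\sharp$.

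\begin{proposition}\label{prop:approx}
Let $\psi\in C(\T)$ satisfy $0\le\psi\le U$, and let $\eta\in(0,1)$. For every sufficiently small $\eps$ there are $w,f\in C(\T)$ with $|w|\le M_1$ and $\|f\|_{\bar p}\le\eta$ such that
\[
\psi-2\eta\le w\le U+3\eta\quad\text{in }\T,\qquad\L_\eps w+b(x,w)\ge-\eta-f\quad\text{in }B_1.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the truncated equation.} Let $\hat\omega(r)=C_1\omega(C_0r)$, where $C_0\ge2$ and $C_1\ge1$ depend only on $n,s,p$ and are fixed in Step 4. Let $\rho\in(0,R)$ satisfy $\hat\omega(\rho)<\Lambda^{-1}$. Then
\[
H(x,z,t)=a(x,z)g(t)+\hat\omega(|z|)\mathbf 1_{\{|z|<\rho\}}|t|^{p-1}
\]
is increasing in $t$. Take $\chi_1\in C(\T)$ with $0\le\chi_1\le1$, $\chi_1=0$ in $B_1$, and $\chi_1=1$ outside $B_{5/4}$. For $\lambda>0$ put
\[
F(x,t)=\hat b(x,t)+\eta+\lambda\chi_1(x)(t-\psi(x))_+-\lambda(t-\psi(x))_- .
\]
This is continuous and strictly increasing in $t$, and $F(\cdot,-M_1)\le0\le F(\cdot,M_1)$.

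For measurable $v$ on $\T$ with $|v|\le M_1$, let $Tv(x)$ be the unique root $t$ of
\[
\int_\A H(x,z,t-v(x+z))\,d\mu+F(x,t)=0.
\]
Then $|Tv|\le M_1$, the map $T$ preserves order, and $Tv$ is continuous by Lemma~\ref{lem:trunc}. The iterates of the constant $M_1$ therefore decrease to a function $w$. By dominated convergence $w=Tw$. So $w$ is continuous and
\begin{equation}\label{eq:scheme}
\L_\eps w+f+F(x,w)=0,\qquad\text{where}\quad f=\int_{\eps<|z|<\rho}\hat\omega(|z|)|\delta_zw|^{p-1}\,d\mu.
\end{equation}
Since $F\le b+\eta$ in $B_1$, the asserted differential inequality holds. It remains to choose $\lambda$, $\rho$ and $\eps$, in this order.

\emph{Step 2: choice of $\lambda$.} Take $C_2\ge2\cdot4^qM_1$ such that $|\psi(x)-\psi(y)|\le\eta+C_2|x-y|^q$ for all $x,y$. Fix $y$, and let $x$ minimize $w+C_2|\cdot-y|^q$ over $\R^n$. Then $|x-y|\le\frac14$ and $\delta_zw(x)\le-C_2\,\delta_z(|\cdot-y|^q)(x)$. By the monotonicity of $H$, \eqref{eq:power} and the finiteness of $\Theta$, we have $\L_\eps w(x)+f(x)\le C_3$, with $C_3$ independent of $\lambda,\rho,\eps$. Thus $F(x,w(x))\ge-C_3$. If $\lambda$ is large, this forces $w(x)\ge\psi(x)-\eta$, and so
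\[
w(y)\ge w(x)+C_2|x-y|^q\ge\psi(y)-2\eta.
\]
If $y\in\T\setminus B_{3/2}$, argue in the same way at a maximum point $x$ of $w-C_2|\cdot-y|^q$. There $\chi_1(x)=1$, and for large $\lambda$ we get
\begin{equation}\label{eq:outside}
w\le\psi+2\eta\quad\text{in }\T\setminus B_{3/2}.
\end{equation}
Fix such a $\lambda$.

\emph{Step 3: choice of $\rho$.} By \eqref{eq:scheme}, $\|\L_\eps w\|_{\bar p}\le\|f\|_{\bar p}+C$, with $C$ independent of $\rho$ and $\eps$. By Proposition~\ref{prop:apriori} we can therefore fix $\rho$ so that $\|f\|_{\bar p}\le\eta$ for all $\eps<\rho$.

\emph{Step 4: comparison.} Suppose that $\sup(w-U)>3\eta$. Let $(x,y)$ maximize
\[
w(x)-U(y)-k|x-y|^q
\]
over $\R^n\times\R^n$, and put $h=x-y$ and $t=|h|$. Since $kt^q\le M_1$, we can fix $k$, independently of $\eps$, so large that $t<\min\{\rho,\frac12\}$ and
\begin{equation}\label{eq:k}
\begin{gathered}
|\psi(x)-\psi(y)|\le\eta,\qquad\max_{0\le\tau\le M}|\hat b(x,\tau)-\hat b(y,\tau)|\le\eta/2,\\
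(2M_1)^{p-1}\int_{\rho\le|z|<R}|a(x,z)-a(y,z)|\,d\mu\le\eta/4.
\end{gathered}
\end{equation}
Then $w(x)>U(y)+3\eta\ge\psi(x)+2\eta$. By \eqref{eq:outside}, after a lattice translation we have $x\in B_{3/2}$ and $y\in B_2$. Hence
\[
F(x,w(x))\ge b(x,U(y))+\eta\ge b(y,U(y))+\eta/2.
\]
Up to a constant, $-k|x-\cdot|^q$ touches $u$ from below at $y$. Definition~\ref{def:visc} in $B_\eps(y)$ and \eqref{eq:power} give
\[
\L_\eps U(y)+b(y,U(y))\ge-o(1).
\]
Here and below, $o(1)\to0$ as $\eps\to0$, uniformly with respect to the position of $x$ and $y$. Combining the last two displays with \eqref{eq:scheme}, we get
\begin{equation}\label{eq:J}
\begin{gathered}
\int_\A J\,d\mu+f(x)\le-\eta/2+o(1),\\
J(z):=a(x,z)g(\delta_zw(x))-a(y,z)g(\delta_zU(y)).
\end{gathered}
\end{equation}

Let $\phi(z)=k|h+z|^q-k|h|^q$. Moving both points, then only $x$, then only $y$, we find
\[
\delta_zU(y)\le\delta_zw(x),\qquad-\phi(z)\le\delta_zw(x),\qquad\delta_zU(y)\le\phi(-z).
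\]
Since $g$ is increasing,
\begin{equation}\label{eq:v}
J(z)\ge(a(x,z)-a(y,z))\,g(v)\qquad\text{for every }v\in[\delta_zU(y),\delta_zw(x)].
\end{equation}
We divide $\A$ into three parts.

On $\{|z|\ge\rho\}$ take $v=\delta_zw(x)$. By \eqref{eq:k}, this part contributes at least $-\eta/4$.

On $\{t\le|z|<\rho\}$ the same choice and \eqref{eq:osc} give $J\ge-\omega(2|z|)|\delta_zw(x)|^{p-1}$. This is compensated by the part of $f(x)$ coming from the same set.

It remains to consider $\{\eps<|z|<t\}$, when $t>\eps$. Put $\xi=\nabla\phi(0)$, so that $|\xi|=kqt^{q-1}\le kq$. There is $c_1=c_1(q)\ge1$ such that
\[
0\le\phi(z)-\xi\cdot z\le c_1|\xi||z|^2/t\qquad\text{for }|z|\le t.
\]
In particular $-\phi(z)\le\phi(-z)$. So $v(z)=\max\{\delta_zU(y),-\phi(z)\}$ may be used in \eqref{eq:v}, and it lies in $[-\phi(z),\phi(-z)]$. Hence $|v(z)+\xi\cdot z|\le c_1|\xi||z|^2/t$. Apply \eqref{eq:lin} at $x$ and at $y$, and then \eqref{eq:rem} together with $|a(x,z)-a(y,z)|\le\omega(2t)$. This gives
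\[
\int_{\eps<|z|<t}J\,d\mu\ge-c|\xi|^{p-1}\big(\Theta(2t)+\omega(2t)t^{-\kappa}\big)\ge-c_2|\xi|^{p-1}\Theta(4t).
\]
On the other hand, if $\xi\cdot z\le-\frac12|\xi||z|$ and $|z|\le t/(4c_1)$, then $\delta_zw(x)\ge-\phi(z)\ge\frac14|\xi||z|$. With $C_0=16c_1$ we obtain
\[
\int_{\eps<|z|<t}\hat\omega(|z|)|\delta_zw(x)|^{p-1}\,d\mu\ge c_3C_1|\xi|^{p-1}\big(\Theta(4t)-\Theta(C_0\eps)\big).
\]
The positive constants $c_2,c_3$ depend only on $n,s,p$. Choose $C_1\ge\max\{1,c_2/c_3\}$. Then the sum of the last two integrals is at least $-o(1)$.

Altogether, the left side of \eqref{eq:J} is at least $-\eta/4-o(1)$. This is impossible for small $\eps$, and so $w\le U+3\eta$.
\end{proof}

\section{Proof of the main result}\label{s:main}

\begin{proposition}\label{prop:easy}
If $K\in\K$ and $\Theta(1)<\infty$, then every $(s,p)$-superharmonic function is an $(s,p)$-viscosity supersolution.
\end{proposition}

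\begin{proof}
Let $\phi$ be as in Definition~\ref{def:visc}. By Lemma~\ref{lem:cont} and the assumption on $u_-$, the value $\L\phi_r(x_0)$ exists in $[-\infty,\infty)$. Suppose that it is negative. By monotone convergence, the function $v=\min\{\phi_r,M\}$ still satisfies $\L v(x_0)<0$ when $M>\max\phi$ is large. Moreover $v\le u$ and $v\in L^{p-1}_{sp}(\R^n)$.

By Lemma~\ref{lem:cont}, $\L v<0$ on a small ball $\overline{B_\rho(x_0)}$. Take $\zeta\in C_0^\infty(B_{\rho/2}(x_0))$ equal to $1$ near $x_0$. By the same lemma, $\L(v+\theta\zeta)<0$ on this ball for some $\theta>0$, and the principal value converges uniformly. Multiply the truncated integrals by a nonnegative test function, symmetrize, and pass to the limit. This shows that $v+\theta\zeta$ is a weak subsolution in $B_\rho(x_0)$. Being continuous there, it is $(s,p)$-subharmonic by Theorem~\ref{thm:known}(c). Theorem~\ref{thm:known}(a), applied in $B_{\rho/2}(x_0)$, gives $u(x_0)+\theta\le u(x_0)$, which is absurd.
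\end{proof}

\begin{proposition}\label{prop:hard}
Let $K\in\K$ and assume \eqref{D}. An $(s,p)$-viscosity supersolution $u$ in $\Omega$ that is bounded above in $\R^n$ is a weak supersolution, and $u(x)=\essliminf_{y\to x}u(y)$ for all $x\in\Omega$.
\end{proposition}

\begin{proof}
By a partition of unity, the first assertion is local. Translations and dilations preserve \eqref{D}, and we may add a constant to $u$. So we may work in the setting of Section~\ref{s:comp} and prove that $u$ is a weak supersolution in $B_1$.

Choose continuous functions $0\le\psi_i\uparrow U$ and numbers $\eta_i\to0$. Proposition~\ref{prop:approx} gives $\eps_i\to0$ and functions $w_i$ with $|w_i|\le M_1$ and $w_i\to U$ pointwise, such that
\begin{equation}\label{eq:wi}
\L_{\eps_i}w_i+b(x,w_i)\ge-\eta_i-f_i\quad\text{in }B_1,\qquad\|f_i\|_{\bar p}\to0.
\end{equation}
Let $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$, and put $\bar\zeta=\max\{\zeta(x),\zeta(x+z)\}$. For $v=M_1-w_i\ge0$ we have
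\[
|\delta_z(\zeta^pv)-\bar\zeta^p\delta_zv|\le2pM_1\bar\zeta^{p-1}|\delta_z\zeta|.
\]
By Young's inequality,
\[
g(\delta_zv)\,\delta_z(\zeta^pv)\ge\tfrac12\bar\zeta^p|\delta_zv|^p-C|\delta_z\zeta|^p.
\]
Multiplying \eqref{eq:wi} by $\zeta^pv$, integrating and symmetrizing, we therefore get
\[
\int_{\R^n}\int_{\eps_i<|z|<R}\bar\zeta^p|\delta_zw_i|^p\,d\mu\,dx\le C,
\]
with $C$ independent of $i$. By Fatou's lemma, $u\in W^{s,p}_{\rm loc}(B_1)$. Furthermore, the functions $\mathbf 1_{\{\eps_i<|z|<R\}}\bar\zeta^{p-1}g(\delta_zw_i)$ are bounded in $L^{p'}(d\mu\,dx)$ and converge pointwise. Hence they converge weakly to their pointwise limit.

Given $0\le\phi\in C_0^\infty(B_1)$, take $\zeta=1$ on its support, so that $\bar\zeta=1$ wherever $\delta_z\phi\ne0$. Testing \eqref{eq:wi} with $\phi$ and letting $i\to\infty$ gives
\[
\frac12\int_{\R^n}\int_{|z|<R}g(\delta_zu)\,\delta_z\phi\;a\,d\mu\,dx+\int_{B_1}b(x,u)\phi\,dx\ge0.
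\]
After symmetrizing the second term, this is the inequality in Definition~\ref{def:weak}.

For the second assertion, lower semicontinuity gives $u(x)\le\essliminf_{y\to x}u(y)$. If the inequality is strict, then $u\ge u(x)+\gamma$ almost everywhere in a ball $B_r(x)\Subset\Omega$, for some $\gamma>0$ and $r<1$. For large $k$, the function $u+k|\cdot-x|^q$ attains its minimum over $\overline{B_r(x)}$ at a point $y\in B_{r/2}(x)$, and $u(y)\le u(x)$. Definition~\ref{def:visc} in $B_\eps(y)$ and \eqref{eq:power} yield
\[
0\le C-\Lambda^{-1}\gamma^{p-1}\mu(\{\eps<|z|<r/2\}),
\]
with $C$ independent of $\eps$. This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Proposition~\ref{prop:easy}. Conversely, let $u$ be a viscosity supersolution and let $u_M=\min\{u,M\}$. Then $u_M$ is a viscosity supersolution. Indeed, suppose that $\phi$ touches $u_M$ from below at $x_0$. If $u(x_0)<M$, then $\phi$ also touches $u$, and lowering the values outside the ball increases $\L\phi_r(x_0)$. If $u(x_0)\ge M$, then $\phi_r$ has a global maximum at $x_0$.

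By Proposition~\ref{prop:hard} and Theorem~\ref{thm:known}(c), $u_M$ is $(s,p)$-superharmonic. Let $v$ be a comparison function as in Definition~\ref{def:sh} that is bounded above, and take $M\ge\sup v$. Then $u\ge u_M\ge v$ in $D$. By Theorem~\ref{thm:known}(d), $u$ is $(s,p)$-superharmonic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Statements (1) and (2) are equivalent by Theorem~\ref{thm:known}(b),(c). Statements (2) and (3) are equivalent by Theorem~\ref{thm:main}.
\end{proof}

\section{Counterexamples}\label{s:counter}

\subsection{The case $sp<p-1$}
Suppose that $\int_0^1\omega(r)^2\,dr/r=\infty$. We can choose a positive, continuous, nondecreasing function $\varpi$ with
\[
4\varpi\le\min\{\omega,1-\Lambda^{-1}\},\qquad\varpi(0+)=0,\qquad\int_0^1\varpi(r)^2\,\frac{dr}r=\infty.
\]
To do so, multiply $\frac14\min\{\omega,1-\Lambda^{-1}\}$ by a nondecreasing factor that tends to zero slowly enough, and average over $(r/2,r)$.

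The construction takes place on the line, so $d\mu=|z|^{-1-sp}dz$ until further notice. For a bounded continuous function $A(x,y)$ and a bounded Lipschitz function $w$, put
\[
L_Aw(x)=\int g(\delta_zw(x))A(x,x+z)\,d\mu,\qquad Q_rw(x)=\int_{|z|<r}\varpi(|z|)|\delta_zw(x)|^{p-1}\,d\mu.
\]
Because $\sigma<1$, both integrals converge absolutely and are continuous in $x$. We write $L$ for $L_A$ with $A\equiv1$.

\begin{lemma}\label{lem:cell}
For all $\delta,r>0$ there is a $1$-periodic piecewise linear function $w$ such that
\[
\|w\|_{C^\sigma(\R)}\le\delta,\qquad\sup|Lw|\le\delta,\qquad\big|\{x\in[0,1]:Q_rw(x)\le1/\delta\}\big|\le\delta.
\]
\end{lemma}

\begin{proof}
Fix $\gamma\in(\sigma,1)$ so close to $\sigma$ that, with $e=(\gamma-\sigma)(p-1)$,
\begin{equation}\label{eq:gamma}
\gamma(p-1-\vartheta)+e<sp.
\end{equation}
Let $\ell_j=2^{-j}$, and take $J\ge1$ with $2\ell_J<r$. Let $\eta>0$ be small, and let $\beta_J,\dots,\beta_N$ be positive numbers with
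\begin{equation}\label{eq:bets}
2^{-e}\beta_j\le\beta_{j+1}\le\beta_j,\qquad\sum_j\beta_j^2=\eta^2.
\end{equation}
They will be specified at the end. Put $m_j=\beta_j^{1/(p-1)}$. All constants in this proof depend only on $s$ and $p$.

\emph{Step 1: construction.} For a closed dyadic interval $I$, let $T_I$ be the tent function of height $1$ on $I$. Let $W_{J-1}=0$, and let $\mathcal F_J$ consist of all dyadic intervals of length $\ell_J$. For $J\le j\le N$ define
\[
W_j=W_{j-1}+m_j\ell_j^\sigma\sum_{I\in\mathcal F_j}T_I,\qquad Z_j=LW_j,
\]
and put $Z_{J-1}=0$. For $j<N$, call $I\in\mathcal F_j$ \emph{stopped} if $\max_I|Z_j|>\sqrt\eta$. Let $\mathcal F_{j+1}$ consist of the two halves of each interval of $\mathcal F_j$ that is not stopped. The unions $F_j=\bigcup\mathcal F_j$ decrease with $j$. We take $w=W_N$.

\emph{Step 2: estimates.} Write $t=|z|/\ell_j$. The $i$-th sum of tents has increments at most $\min\{1,2|z|/\ell_i\}$, and $m_i\ell_i^\sigma\le m_j\ell_j^\sigma(\ell_i/\ell_j)^\gamma$ for $i\le j$. Summing geometric series, we obtain
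\begin{gather}
|\delta_zW_j|+|\delta_zW_{j-1}|\le Cm_j\ell_j^\sigma\min\{t,t^\gamma\},\label{eq:W}\\
|\delta_zw|\le Cm_j|z|^\sigma\ \text{ for }|z|\le\ell_j,\qquad\|w\|_{C^\sigma}\le Cm_J.\label{eq:w}
\end{gather}
Let $\Gamma_j=g(\delta_zW_j)-g(\delta_zW_{j-1})$. By \eqref{eq:holder} and \eqref{eq:W},
\[
|\Gamma_j|\le C\beta_j\ell_j^{sp}\min\{t^{p-1},t^{\gamma(p-1-\vartheta)}\}.
\]
So \eqref{eq:gamma} gives
\begin{equation}\label{eq:Gamma}
|Z_j-Z_{j-1}|\le\int|\Gamma_j|(1+t)^e\,d\mu\le C\beta_j.
\end{equation}

Next we claim that
\begin{equation}\label{eq:Z}
|\delta_zZ_j|\le C\beta_j(1+t)^e.
\end{equation}
Indeed, $\delta_zZ_j(x)=\int[g(\delta_hW_j(x))-g(\delta_hW_j(x+z))]\,d\mu(h)$. For $|h|\le(1+t)\ell_j$, estimate the two terms separately by \eqref{eq:W}. For larger $h$, use \eqref{eq:holder} with $|\delta_h\delta_zW_j|\le Cm_j\ell_j^\sigma(1+t)^\gamma$. Each region contributes at most $C\beta_j(1+t)^{\gamma(p-1)-sp}$, and $\gamma(p-1)-sp=e$.

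Finally, for $j<N$,
\begin{equation}\label{eq:far}
|Z_N(x)-Z_j(x)|\le C\beta_j\qquad\text{if }\dist(x,F_{j+1})\ge\ell_j/4.
\end{equation}
To see this, note that $w-W_j$ vanishes outside $F_{j+1}$ and is bounded by $Cm_j\ell_j^\sigma$. Hence $g(\delta_zw(x))-g(\delta_zW_j(x))$ vanishes for $t<\frac14$. For $t\ge\frac14$ it is at most $C\beta_j\ell_j^{sp}t^{\gamma(p-1-\vartheta)}$ in absolute value.

\emph{Step 3: $Lw$ is uniformly small.} Given $x$, let $j\le N$ be the largest index such that $\dist(x,F_j)\le\ell_j$. We have $|Z_{j-1}|\le\sqrt\eta$ on $F_j$. So \eqref{eq:Gamma} and \eqref{eq:Z} give $|Z_j(x)|\le\sqrt\eta+C\eta$. If $j<N$, then \eqref{eq:far} applies at $x$. In either case $|Lw(x)|\le\sqrt\eta+C\eta$.

\emph{Step 4: few intervals are stopped.} By symmetrization, \eqref{eq:Gamma} and \eqref{eq:Z},
\[
\int_0^1Z_{j-1}(Z_j-Z_{j-1})\,dx=\frac12\int_0^1\!\!\int\Gamma_j\,\delta_zZ_{j-1}\,d\mu\,dx\le C\beta_j^2.
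\]
Hence $\int_0^1Z_j^2\le\int_0^1Z_{j-1}^2+C\beta_j^2$, and $\int_0^1Z_N^2\le C\eta^2$. On the middle half of a stopped interval, \eqref{eq:Z} and \eqref{eq:far} give $|Z_N|\ge\sqrt\eta-C\eta\ge\frac12\sqrt\eta$. The stopped intervals have disjoint interiors and cover the complement of $F_N$. By Chebyshev's inequality, $|[0,1]\setminus F_N|\le C\eta$.

\emph{Step 5: $Q_rw$ is large on $F_N$.} Let $x\in F_N$ and $J\le j\le N$, and choose $I\in\mathcal F_j$ containing $x$. The function $W_{j-1}$ is affine on $I$, and $w-W_j$ vanishes at the midpoint and endpoints of $I$. So the value of $w$ at the midpoint exceeds the mean of its values at the endpoints by exactly $m_j\ell_j^\sigma$. Thus $|w(y)-w(x)|\ge\frac12m_j\ell_j^\sigma$ for some $y\in I$.

By \eqref{eq:w} there is $c_0=c_0(s,p)\in(0,1)$ such that $w$ changes by less than $\frac14m_j\ell_j^\sigma$ over distances up to $c_0\ell_j$. Every $y'$ with $|y'-y|\le c_0\ell_j$ therefore satisfies
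\[
|w(y')-w(x)|\ge\tfrac14m_j\ell_j^\sigma,\qquad c_0\ell_j\le|y'-x|\le2\ell_j.
\]
These ranges of distances have bounded overlap as $j$ varies. With $\varpi_j=\varpi(c_0\ell_j)$, we conclude that
\[
Q_rw(x)\ge c\sum_{j=J}^N\varpi_j\beta_j.
\]

Now put $\varpi_j^*=\max_{J\le i\le j}2^{-e(j-i)}\varpi_i$. Then
\[
\varpi_j\le\varpi_j^*,\qquad2^{-e}\varpi^*_j\le\varpi^*_{j+1}\le\varpi^*_j,\qquad\sum_{j=J}^N(\varpi_j^*)^2\le C\sum_{j=J}^N\varpi_j^2.
\]
Take $\beta_j$ proportional to $\varpi_j^*$, normalized as in \eqref{eq:bets}. Then $Q_rw\ge c\eta\,(\sum_{j=J}^N\varpi_j^2)^{1/2}$ on $F_N$. The series $\sum\varpi_j^2$ diverges. The lemma follows by choosing first $\eta$ small and then $N$ large.
\end{proof}

Let $I$ be a compact interval of length at most $1$. We call $(u,A,r)$ a \emph{good triple} on $I$ if:
\begin{itemize}
\item $u$ is bounded and Lipschitz, and $u(x)-\sin x$ is piecewise linear;
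\item $A$ is symmetric and uniformly continuous, $|A(x,y)-1|\le2\varpi(|x-y|)$, and $A(x,y)=1$ for $|x-y|\le r$, where $0<r\le1$;
\item $|L_Au|<Q_ru$ on $I$.
\end{itemize}
The last condition says that $u$ would solve the equation after a nonsymmetric change of the kernel at scales below $r$. The next lemma trades this change for a symmetric one, together with a nonsymmetric one at smaller scales.

\begin{lemma}\label{lem:step}
If $(u,A,r)$ is good and $\eps>0$, there is a good triple $(u',A',r')$ such that $r'\le r/2$, $A'=A$ for $|x-y|\ge r$, and
\[
\|u'-u\|_{C^\sigma(\R)}+\|A'-A\|_{L^1(\R^2)}\le\eps.
\]
\end{lemma}

\begin{proof}
Let
\[
\theta(x,y)=\varpi(|x-y|)\,\chi_0(|x-y|)\max\{-1,\min\{1,k(u(x)-u(y))\}\},
\]
where $\chi_0\in C_0((0,r))$ and $0\le\chi_0\le1$. Then $\theta(y,x)=-\theta(x,y)$. As $k\to\infty$ and $\chi_0\uparrow1$, the continuous function
\[
P(x)=\int g(\delta_zu(x))\,\theta(x,x+z)\,d\mu
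\]
increases to $Q_ru(x)$. By Dini's theorem we can fix $\theta$ so that $P>|L_Au|$ on $I$. Choose $r'\le r/2$ such that $\theta=0$ for $|x-y|\le r'$. Since $u$ is not constant on any interval, $\min_IQ_{r'}u>0$.

Take $w$ from Lemma~\ref{lem:cell}, with parameters $\delta$ and $r'$, and put $u'=u+w$. The set $E=\{x\in I:Q_{r'}w(x)\le1/\delta\}$ is compact and $|E|\le\delta$. Choose $\chi\in C_0(\R)$ with $0\le\chi\le1$, $\chi=1$ on $E$, and $|\{\chi\ne0\}|\le2\delta$. Extend $-L_Au/P$ from $I$ to a continuous function $f$ on $\R$ with $|f|\le1$. Define
\[
A'(x,y)=A(x,y)+\theta(x,y)\big((\chi f)(x)-(\chi f)(y)\big).
\]
This function is symmetric and uniformly continuous. It differs from $A$ only where $r'<|x-y|<r$, and there $A=1$. So $|A'-1|\le2\varpi(|x-y|)$. Also $\|A'-A\|_{L^1}\le C\delta$.

In what follows, $o(1)\to0$ uniformly on $I$ as $\delta\to0$. By \eqref{eq:holder}, for $\delta\le1$,
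\[
|g(\delta_zu+\delta_zw)-g(\delta_zu)-g(\delta_zw)|\le C\min\{1,|z|^{\vartheta+\sigma(p-1-\vartheta)}\}.
\]
The right side is $\mu$-integrable because $\sigma<1$. The left side tends to zero uniformly as $\delta\to0$. The same is true with $|\cdot|^{p-1}$ in place of $g$. Since $A=1$ near the diagonal and $|Lw|\le\delta$, it follows that
\[
L_Au'=L_Au+Lw+o(1)=L_Au+o(1),\qquad Q_{r'}u'=Q_{r'}u+Q_{r'}w+o(1).
\]
In $L_{A'}u'$, the term containing $(\chi f)(y)$ is $O(\delta)$. Therefore, on $I$,
\[
L_{A'}u'=L_Au+\chi fP+o(1)=(1-\chi)L_Au+o(1).
\]
On $E$ we have $|L_{A'}u'|=o(1)$, while $Q_{r'}u'\ge\min_IQ_{r'}u-o(1)$. On $I\setminus E$ we have $|L_{A'}u'|\le C$, while $Q_{r'}u'\ge1/\delta-o(1)$. So the new triple is good when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $u_0(x)=\sin x+tT_{[1,2]}(x)$. For $t=0$ we have $Lu_0(0)=0$ by oddness. The number $Q_1u_0(0)$ is positive and independent of $t$. So for small $t>0$,
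\[
-Q_1u_0<Lu_0<0
\]
at the origin, and hence on an interval $I=[-d,d]$ with $d\le\frac12$. Thus $(u_0,1,1)$ is a good triple.

Iterate Lemma~\ref{lem:step} with parameters $\eps_k$, where $\eps=\sum\eps_k$ is small. We obtain good triples $(u_k,A_k,r_k)$ with $r_k\to0$ and $u_k\to u$ in $C^\sigma(\R)$. Since $|A_l-A_k|\le2\varpi(r_k)$ for $l\ge k$, the $A_k$ converge uniformly to a function $A$. Moreover
\begin{equation}\label{eq:close}
\|u-u_0\|_{C^\sigma}+\|A-1\|_{L^1(\R^2)}\le\eps.
\end{equation}

We now return to $\R^n$ and regard $u$ and $u_k$ as functions of $x_1$. Put $\Omega=B_d$ and $K(x,y)=A(x_1,y_1)|x-y|^{-n-sp}$. The coefficient is uniformly continuous and $|a(x,z)-1|\le2\varpi(|z|)$. Hence $K\in\K$.

\emph{The function $u$ is a viscosity solution in $\Omega$.} The function
\[
H_k(x,z,t)=A_k(x_1,x_1+z_1)g(t)+\varpi(|z_1|)\mathbf 1_{\{|z_1|<r_k\}}|t|^{p-1}
\]
is increasing in $t$. Integrating out $z_2,\dots,z_n$, we find that for $x\in\Omega$,
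\[
\int_{\R^n}H_k(x,z,\delta_zu_k(x))\,d\mu=c\,(L_{A_k}u_k+Q_{r_k}u_k)(x_1)>0,
\]
where $c=c(n,s,p)>0$. Let $\phi$ touch $u$ from below at $x^*$ in $\overline{B_r(x^*)}\subset\Omega$. We may assume that the touching is strict, by subtracting $\tau|x-x^*|^2$ and letting $\tau\to0$ at the end. Then $u_k-\phi$ attains its minimum $m_k\to0$ over this ball at points $x^k\to x^*$. Let $\phi^k$ equal $\phi+m_k$ in $B_r(x^*)$ and $u_k$ elsewhere. By monotonicity, for large $k$,
\[
\int_{\R^n}H_k(x^k,z,\delta_z\phi^k(x^k))\,d\mu>0.
\]
Since $|\delta_z\phi^k(x^k)|\le C\min\{|z|,1\}$ and $\sigma<1$, dominated convergence gives $\L\phi_r(x^*)\ge0$. The same argument applies to $-u$, because $-L_{A_k}u_k+Q_{r_k}u_k>0$ on $I$.

\emph{The function $u$ is not a weak supersolution.} Fix a nonzero $\phi\in C_0^\infty(\Omega)$ with $\phi\ge0$. The integrand in Definition~\ref{def:weak} is bounded by
\[
C\min\{|z|^{sp+1},1\}\big(\mathbf 1_\Omega(x)+\mathbf 1_\Omega(x+z)\big),
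\]
uniformly for $\eps\le1$. By \eqref{eq:close} and dominated convergence, the integral tends to
\[
2c\int\phi(x)\,Lu_0(x_1)\,dx<0
\]
as $\eps\to0$. Fix $\eps$ so small that the integral is negative. By Theorem~\ref{thm:known}(b), $u$ is then not $(s,p)$-superharmonic either.

Finally, $\sigma>s$ gives $u\in W^{s,p}_{\rm loc}(\R^n)$. Theorem~\ref{thm:known}(e) provides a continuous weak solution $v$ with $v=u$ outside $\Omega$, and necessarily $v\ne u$. By Theorem~\ref{thm:known}(c) and Proposition~\ref{prop:easy}, which applies because $\sigma<1$, the function $v$ is a viscosity solution as well.
\end{proof}

\subsection{The case $sp\ge p-1$}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Now $\kappa\ge0$ and $\Theta(1)=\infty$. For $j\ge2$ let $\ell_j=2^{-j}$ and
\[
t_j=\pm\tfrac14\min\{\omega(\ell_j/2),(1-\Lambda^{-1})\ell_j^\kappa\}.
\]
The numbers $|t_j|\ell_j^{-\kappa}$ are bounded and their sum diverges. We can therefore choose the signs so that the partial sums of $\sum t_j\ell_j^{-\kappa}$ are bounded but do not converge.

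Take continuous functions $\chi,\zeta$ with values in $[0,1]$ as follows. The function $\chi$ is radially nonincreasing and supported in $B_1$, with $\chi(0)=1$. The function $\zeta\not\equiv0$ is supported in $B_{1/4}(e_1)$. Put
\[
\xi_j(x,y)=t_j\,\chi(x/\ell_j^2)\,\zeta(y/\ell_j),\qquad K(x,y)=\frac{1+\sum_j\big(\xi_j(x,y)+\xi_j(y,x)\big)}{|x-y|^{n+sp}}.
\]
The $\xi_j$ have disjoint supports, on which $|x-y|\ge\ell_j/2$. Hence $|a(x,z)-1|\le\frac12\min\{\omega(|z|),1-\Lambda^{-1}\}$. The kernel is continuous off the diagonal, and so $K\in\K$.

Let $\Omega=B_1$, and let $u=x_1$ in $B_2$ and $u=-N$ outside $B_2$. For large $N$, the operator $\L^0$ with kernel $|x-y|^{-n-sp}$ satisfies $\L^0u\ge cN^{p-1}-C$ in $B_1$. By scaling, the $j$-th term of the kernel contributes
\begin{align*}
f_j(x)&=\int g(x_1-y_1)\,\frac{\xi_j(x,y)+\xi_j(y,x)}{|x-y|^{n+sp}}\,dy\\
&=-c_*\,t_j\ell_j^{-\kappa}\chi(x/\ell_j^2)+O(\ell_j),
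\end{align*}
where $c_*=\int g(y_1)\zeta(y)\,d\mu(y)>0$. The error term vanishes at $x=0$. Since $\chi(x/\ell_j^2)$ is monotone in $j$, summation by parts shows that $\sum_{j\le J}f_j$ is bounded, uniformly in $x$, $J$ and $N$.

For $0\le\phi\in C_0^\infty(B_1)$, dominated convergence shows that the integral in Definition~\ref{def:weak} equals
\[
\lim_{J\to\infty}2\int\phi\,\Big(\L^0u+\sum_{j\le J}f_j\Big)\,dx.
\]
This is nonnegative if $N$ is large. By Theorem~\ref{thm:known}(c), $u$ is $(s,p)$-superharmonic in $B_1$. However, the integral defining $\L u(0)$, truncated at radius $\frac7{10}\ell_J$, equals
\[
\L^0u(0)-c_*\sum_{j\le J}t_j\ell_j^{-\kappa},
\]
and this has no limit. So Definition~\ref{def:visc} fails at the origin for the admissible test function $\phi=x_1$.
\end{proof}

\end{document}
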